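# SHARP CONTINUITY OF THE SOFT TORI

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any number of generators, the norm of a polynomial in the Soft Torus is shown to be a Lipschitz function of the parameter $\varepsilon\in[0,2]$. The Haagerup–Rørdam distance between two fibers is shown to be of exact order $|\varepsilon-\varepsilon'|^{1/2}$. We also find all local minima of the commutator norm on pairs of unitary matrices, disproving a conjecture of Exel.

## 1. Introduction.

Fix $d\ge2$. A *tuple* is a $d$-tuple $u=(u_1,\dots,u_d)$ of unitary operators on a Hilbert space. It is an *$\varepsilon$-tuple* if $\|[u_i,u_j]\|\le\varepsilon$ for all $i,j$. We write $\|u-v\|=\max_i\|u_i-v_i\|$.

For $\varepsilon\in[0,2]$ let $A_\varepsilon$ be the universal $C^*$-algebra generated by an $\varepsilon$-tuple. Thus $A_0=C(\mathbb T^d)$, $A_2=C^*(F_d)$, and there are canonical surjections $\phi_\varepsilon:A_2\to A_\varepsilon$. A *polynomial* is an element $a$ of $\mathbb C[F_d]$, and $a(u)$ is its value at $u$.

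For $d=2$, Exel [6, Theorem 3.4] proved that $\|\phi_\varepsilon(a)\|$ depends continuously on $\varepsilon$, so that the $A_\varepsilon$ form a continuous field. Enders and Shulman [5] later gave a short proof. Our main result gives the optimal modulus of continuity, for every $d$ and on the whole interval.

**1.1 Theorem.** *For every polynomial $a$ there is a constant $C$ such that*
$$\big|\,\|\phi_\varepsilon(a)\|-\|\phi_{\varepsilon'}(a)\|\,\big|\le C|\varepsilon-\varepsilon'|\qquad(\varepsilon,\varepsilon'\in[0,2]).$$

Polynomials are dense, so by [4, 10.2.3 and 10.3.2] the $A_\varepsilon$ form a continuous field for every $d$. The exponent is optimal, since $\|\phi_\varepsilon([u_1,u_2])\|=\varepsilon$.

The generators themselves can also be compared in norm. As in [8, 10], let $d_{HR}(\varepsilon,\varepsilon')$ be the infimum of $\|u-u'\|$, where $u$ and $u'$ are the images of the generators under faithful representations of $A_\varepsilon$ and $A_{\varepsilon'}$ on one Hilbert space.

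**1.2 Theorem.** *For all $\varepsilon,\varepsilon'\in[0,2]$,*
$$\tfrac13|\varepsilon-\varepsilon'|^{1/2}\le d_{HR}(\varepsilon,\varepsilon')\le9\sqrt d\,|\varepsilon-\varepsilon'|^{1/2}.$$

By the appendix of [8], a path that is Hölder for $d_{HR}$ lifts to a path of tuples that is Hölder in norm, with the same exponent. Hence all the $A_\varepsilon$ can be faithfully represented on one Hilbert space with generators that are $\frac12$-Hölder in $\varepsilon$. This exponent cannot be improved at any point. We do not determine the best dependence on $d$.

The closest earlier estimate we know is due to Gerhold and Shalit [9, Section 3], who proved $d_{HR}(\varepsilon,0)\le10\sqrt{d-1}\,\varepsilon^{1/4}$. Their paper also describes Lin's earlier qualitative results. For the rotation algebras, where the commutator is a scalar, the counterparts of (1.1) and (1.2) are due to Bellissard [3] and to Haagerup and Rørdam [10]. Those algebras can be deformed by tensoring with Weyl unitaries. This only shifts the spectrum of $u_iu_ju_i^*u_j^*$, whereas here that spectrum must be shrunk from both sides.

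The main technical result, proved in Section 5, is the following.

**1.3 Theorem.** *Let $a$ be a polynomial and $N(\varepsilon)=\|\phi_\varepsilon(a^*a)\|$. There are $\varepsilon_0,C>0$ such that, for each $\varepsilon\in(0,\varepsilon_0]$,*
$$N((1-s^2)\varepsilon)\ge N(\varepsilon)-C\varepsilon s^2\quad\text{for all sufficiently small }s.$$

**Proof of (1.1), assuming (1.3) and Sections 2–4.** If $\phi_0(a)=0$, apply (2.1). Otherwise the nondecreasing function $N$ is bounded away from zero, so it suffices to show that $N$ is Lipschitz. By (2.1) it is Lipschitz on $[\varepsilon_1,2]$ for every $\varepsilon_1>0$. By (1.3) its derivative is at most $C$ almost everywhere on $(0,\varepsilon_0]$. Finally, (4.3) with $h=N(0)-a^*a$ shows that $N$ is continuous at $0$. ∎

Section 6, which is independent of the others, settles Conjecture 5.5 of [6].

## 2. The Case of $\varepsilon$ Away from Zero.

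For a unitary $x$, consider the Halmos dilation [11]
$$R_\theta(x)=\begin{pmatrix}x\cos\theta&-\sin\theta\\ \sin\theta&x^*\cos\theta\end{pmatrix},$$
with matrices written in the basis $e_0,e_1$ of $\mathbb C^2$. This section is elementary, and we claim no novelty for its idea; compare [5].

**2.1 Proposition.** *For every polynomial $a$ there is $C$ such that, for $0\le\varepsilon'<\varepsilon\le2$,*
$$0\le\|\phi_\varepsilon(a)\|-\|\phi_{\varepsilon'}(a)\|\le C(\varepsilon-\varepsilon')/\varepsilon.$$
*If $\phi_0(a)=0$, the right side may be replaced by $C(\varepsilon-\varepsilon')$.*

**Proof.** Let $u$ be an $\varepsilon$-tuple on $H$. On $(\mathbb C^2)^{\otimes d}\otimes H$, let $u_i(\theta)$ be $R_\theta(u_i)$, acting on the $i$-th factor and on $H$. Then
$$[u_i(\theta),u_j(\theta)]=\cos^2\theta\,F_{ij},$$
where $F_{ij}$ is a direct sum of the operators $[u_i^{\pm1},u_j^{\pm1}]$. So $u(\theta)$ is an $\varepsilon\cos^2\theta$-tuple.

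Let $f(\theta)$ be the compression of $a(u(\theta))$ to $e_0^{\otimes d}\otimes H$. Then $f(0)=a(u)$, and conjugation by $\operatorname{diag}(1,-1)^{\otimes d}$ shows that $f$ is even. Also $\|f''\|$ has a bound depending only on $a$. If $\phi_0(a)=0$, then $a$ lies in the algebraic ideal generated by the commutators, so $\|f''\|=O(\varepsilon)$.

Choose $\theta\in[0,\pi/2]$ with $\cos^2\theta=\varepsilon'/\varepsilon$. Then $\theta^2\le\frac{\pi^2}4(\varepsilon-\varepsilon')/\varepsilon$, and both claims follow from Taylor's formula. ∎

## 3. Norm Perturbations in Infinite Dimensions.

The dilation above moves $u$ by about $((\varepsilon-\varepsilon')/\varepsilon)^{1/2}$. To remove the denominator we spread the rotation over many tensor factors.

**3.1 Lemma.** *Let $x$ be a unitary on $H$, let $\theta\in[0,\pi/2]$, and let $L\ge1$ be an integer. There are a unitary $\tilde x$ on $\tilde H=(\mathbb C^2)^{\otimes L}\otimes H$ and an isometry $V:H\to\tilde H$ such that, for every $y\in B(H)$,*

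(i) $\|[\tilde x,1\otimes y]\|\le\cos\theta\,\|[x,y]\|$,

(ii) $\|\tilde xV-Vx\|\le\theta/\sqrt L$,

(iii) $\|(1\otimes y)V-Vy\|\le\theta\sqrt{L-1}\,\|[x,y]\|$.

**Proof.** Let $\tilde x$ be $R_\theta(x)$ on the first factor, followed by the cyclic permutation that moves the first factor to the $L$-th place. Then (i) is clear.

For $\zeta\in\mathbb T$ put $\chi_t=\cos t\,e_0+\bar\zeta\sin t\,e_1$, and expand
$$\xi(\zeta)=\chi_0\otimes\chi_{\theta/L}\otimes\cdots\otimes\chi_{(L-1)\theta/L}=\sum_m\xi_m\zeta^{-m}.$$
The $\xi_m$ are orthogonal. Their squared norms form the law of a sum $X$ of independent Bernoulli variables with means $\sin^2(n\theta/L)$, $0\le n<L$. Thus $\operatorname{Var}X\le\theta^2(L-1)/3$. If $k$ is an integer nearest to $\mathbb EX$, then $\mathbb E(X-k)^2\le2\operatorname{Var}X$, since $X$ is integer valued.

Put $V=\sum_m\xi_m\otimes x^{k-m}$. Then (iii) follows from $\|[x^n,y]\|\le|n|\,\|[x,y]\|$.

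By the spectral theorem it suffices to check (ii) for $x=\zeta$. Since $R_\theta(\zeta)\chi_0=\zeta\chi_\theta$,
$$\tilde x\,\xi(\zeta)=\zeta\,\chi_{\theta/L}\otimes\cdots\otimes\chi_\theta.$$
The squared distance from this vector to $\zeta\xi(\zeta)$ is $2-2\cos^L(\theta/L)\le\theta^2/L$. ∎

**3.2 Proposition.** *Let $0\le\varepsilon'<\varepsilon\le2$ and let $u$ be an $\varepsilon$-tuple. There are $\varepsilon'$-tuples $v$ and $w$ with*
$$\|u\oplus v-w\|\le9\sqrt{d(\varepsilon-\varepsilon')}.$$

**Proof.** Take $\cos^2\theta=\varepsilon'/\varepsilon$ and $L=\lceil1/(d\varepsilon)\rceil$. Apply (3.1) to each of the $d$ coordinates in turn, tensoring the others with the identity. Each commutator norm is multiplied twice by at most $\cos\theta$. We obtain an $\varepsilon'$-tuple $\tilde u$ and an isometry $V$ with
$$\|\tilde u_iV-Vu_i\|\le\theta/\sqrt L+d\varepsilon\theta\sqrt{L-1}\le2\theta\sqrt{d\varepsilon}\le r:=\pi\sqrt{d(\varepsilon-\varepsilon')}.$$
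The same bound holds for the adjoints. Hence $\tilde u$ is within $\sqrt2r$ of $u\oplus t$, where $t$ is its compression to the complement of the range of $V$.

We finish with an infinite repetition, as in [8, 9]. Let $v=\tilde u^{(\infty)}$. It is within $\sqrt2r$ of $u^{(\infty)}\oplus t^{(\infty)}$. The latter is unitarily equivalent to $u\oplus u^{(\infty)}\oplus t^{(\infty)}$, which is within $\sqrt2r$ of $u\oplus v$. So a unitary conjugate $w$ of $v$ works, because $2\sqrt2\pi<9$. ∎

**Proof of (1.2).** Let $\varepsilon'<\varepsilon$, and let $u,u'$ represent $A_\varepsilon,A_{\varepsilon'}$ faithfully. With $v,w$ as in (3.2), so do $u\oplus v\oplus u'$ and $w\oplus u'$. This gives the upper bound.

The lower bound is the analogue of [10, Proposition 4.6]. Suppose $u,u'$ act on the same space $H$. Put $x_i=u_i'-u_i$ and $r=\|u'-u\|$. Let $q$ be a root of unity with $|q-1|\le\varepsilon$. The clock and shift matrices, with the other generators sent to $1$, give a representation $C^*(u)\to M_n$ in which $u_1u_2u_1^*u_2^*$ becomes $q$. Extend it to a unital completely positive map $\Phi$ on $B(H)$, and put $\tau=\operatorname{tr}\circ\Phi$, with normalized trace.

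Expand $u_1'u_2'u_1'^*u_2'^*$ to first order in the $x_i$. The remainder has norm at most $6r^2$. Since $\Phi$ is a $C^*(u)$-bimodule map, the value of $\tau$ on the linear terms is
$$q\sum_{i=1}^2\tau(x_iu_i^*+u_ix_i^*)=-q\sum_{i=1}^2\tau(x_ix_i^*).$$
Hence $\varepsilon'\ge|\tau(u_1'u_2'u_1'^*u_2'^*)-1|\ge|q-1|-8r^2$. Now let $|q-1|$ tend to $\varepsilon$. ∎

## 4. The Case $\varepsilon=0$.

We need the following lemma of Fefferman and Phong [7]; see [12] for a detailed proof. *A nonnegative, smooth, compactly supported function on $\mathbb R^d$ is a finite sum of squares of real $C^{1,1}$ functions.* By a partition of unity, the same holds on $\mathbb T^d$.

Let $\mathcal V$ be the Banach algebra of functions $k(\zeta,\omega)=\sum f_n(\zeta)g_n(\omega)$ on $\mathbb T^d\times\mathbb T^d$, where $f_n,g_n$ are bounded Borel functions and $\sum\|f_n\|_\infty\|g_n\|_\infty<\infty$. The norm is the infimum of these sums. A commuting tuple $z$ on $H$ makes $B(H)$ a contractive $\mathcal V$-module through the double operator integral
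$$k\#x=\sum f_n(z)\,x\,g_n(z).$$
See [1] for these integrals and for the dyadic method used below.

Put $\delta_i=\zeta_i-\omega_i$ and $\kappa_i=\bar\delta_i/|\delta|^2$, with $\kappa_i=0$ on the diagonal. Let $\partial_i$ be the vector field on $\mathbb T^d$ that acts as $\partial/\partial\zeta_i$ on Laurent polynomials. Write
$$\Delta f=f(\zeta)-f(\omega),\qquad m_if=\tfrac12\big(\partial_if(\zeta)+\partial_if(\omega)\big),\qquad Ef=\Delta f-\sum_i\delta_i\,m_if.$$

**4.1 Lemma.** *If $k=\Delta f\,\Delta g$ with $f,g$ Lipschitz, or $k=Ef$ with $f\in C^{1,1}$, then $\kappa_ik\in\mathcal V$.*

**Proof.** Choose $\psi\in C_c^\infty(0,\infty)$ with $\sum_{n\ge0}\psi(2^n|\delta|)=1$ off the diagonal. The function $\kappa_i\psi(2^n|\delta|)$ is $\bar\omega_i$ times a smooth bump in $\zeta\bar\omega$, of height $O(2^n)$ and at scale $2^{-n}$. Its Fourier series shows that its $\mathcal V$-norm is $O(2^n)$. It therefore suffices to find $k_n\in\mathcal V$, of norm $O(4^{-n})$, that agrees with $k$ on the support of $\psi(2^n|\delta|)$.

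Partition $\mathbb T^d$ into cubes $Q$ of side $2\pi2^{-n}$, with centers $c_Q$. Choose enlargements $Q^*$, of diameter $O(2^{-n})$ and with bounded overlap, such that the sets $Q\times Q^*$ cover that support.

On $Q\times Q^*$, the function $k$ is a sum of boundedly many products $\varphi_Q(\zeta)\chi_Q(\omega)$ with $|\varphi_Q|=O(4^{-n})$ and $|\chi_Q|\le1$. In the first case, this is seen by subtracting from $f$ and $g$ their values at $c_Q$. In the second, subtract from $f$ its first order Taylor polynomial in $\zeta-c_Q$, which $E$ annihilates, and write $\delta=(\zeta-c_Q)-(\omega-c_Q)$.

Finally, with independent random signs $\sigma_Q$,
$$\sum_Q(1_Q\varphi_Q)(\zeta)\,(1_{Q^*}\chi_Q)(\omega)=\mathbb E\Big(\sum_Q\sigma_Q1_Q\varphi_Q\Big)(\zeta)\Big(\sum_Q\sigma_Q1_{Q^*}\chi_Q\Big)(\omega).$$
The right side has norm $O(4^{-n})$. ∎

**4.2 Theorem.** *Let $h$ be a self-adjoint polynomial that is nonnegative on $\mathbb T^d$. There is $C$ such that*
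$$\pm(h(y)-h(z))\le\tfrac12h(z)+Cr^2$$
*whenever $z$ is a commuting tuple and $y$ is an $r^2$-tuple with $\|y-z\|\le r$.*

**Proof.** Put $x_i=y_i-z_i$. Expanding $[y_i,y_j]$ gives
$$\|\delta_i\#x_j-\delta_j\#x_i\|\le3r^2.\tag{4a}$$
Telescope each word of $h$, using $y_i^*-z_i^*=-z_i^*x_iz_i^*+O(r^2)$. This gives Laurent polynomials $P_i(\zeta,\omega)$ with
$$h(y)-h(z)=\sum_iP_i\#x_i+O(r^2),\qquad\sum_i\delta_iP_i=\Delta h.$$

Let $I$ be the ideal of Laurent polynomials generated by the $\delta_i$. Since $P_i(\omega,\omega)=\partial_ih(\omega)$, we may write
$$P_i-m_ih=\sum_jM_{ij}(\omega)\delta_j+T_i',\qquad T_i'\in I^2.$$
Multiply by $\delta_i$ and sum. The left side becomes $Eh$, which lies in $I^3$ by Taylor's formula. Hence $M_{ij}=-M_{ji}$.

Write $h=\sum_lf_l^2$ on $\mathbb T^d$, with $f_l\in C^{1,1}$ real. Put $\Psi_{li}=m_if_l+\kappa_iEf_l$. Then $\Psi_{li}\in\mathcal V$ by (4.1), and $\sum_i\delta_i\Psi_{li}=\Delta f_l$. So the functions
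$$X_i=P_i-\sum_jM_{ij}\delta_j-\sum_l\big(f_l(\zeta)+f_l(\omega)\big)\Psi_{li}$$
satisfy $\sum_i\delta_iX_i=0$. A direct calculation gives
$$X_i=T_i-\kappa_i\sum_l\big(f_l(\zeta)+f_l(\omega)\big)Ef_l,\qquad T_i=T_i'+\tfrac12\sum_l\Delta f_l\,\Delta(\partial_if_l).$$
Consequently
$$M_{ij}':=X_i\kappa_j-X_j\kappa_i=T_i\kappa_j-T_j\kappa_i$$
is antisymmetric, belongs to $\mathcal V$ by (4.1), and satisfies $\sum_jM_{ij}'\delta_j=X_i$.

By antisymmetry and (4a), $\sum_{i,j}\big((M_{ij}+M_{ij}')\delta_j\big)\#x_i=O(r^2)$. Therefore
$$h(y)-h(z)=\sum_l\big(f_l(z)S_l+S_lf_l(z)\big)+O(r^2),\qquad S_l=\sum_i\Psi_{li}\#x_i=O(r).$$
The Cauchy–Schwarz inequality completes the proof. ∎

**4.3 Corollary.** *For $h$ as above and $c>0$ there is $C$ such that*
$$h(y)\le3h(u)+C\varepsilon$$
*for all $\varepsilon$-tuples $u,y$ with $\|u-y\|\le c\sqrt\varepsilon$. In particular, $h(u)\ge-C\varepsilon/2$.*

**Proof.** By (3.2), there is a commuting $v$ such that $u\oplus v$ is within $9\sqrt{d\varepsilon}$ of a commuting tuple $z$. Apply (4.2) to $u\oplus v$ and to $y\oplus v$, and compress. For the last statement take $y=u$. ∎

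## 5. The Case of Small $\varepsilon$.

We shall couple an $\varepsilon$-tuple to auxiliary tuples with strength $s$. This decreases an average of conjugates of each commutator, to order $s^2$. A drift of order $s^2$ then converts the average into the commutator itself, and (4.3) bounds the cost of the drift.

For an operator $x$ put $\hat x=x^\wedge=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$, so that $\|x\|\le\varepsilon$ if and only if $\hat x\le\varepsilon$. We use the following fact, for $c>0$:
$$\text{if }\pm T\le P,\text{ and }Q\ge cP\text{ is invertible, then }TQ^{-1}T\le P/c.\tag{5a}$$
Indeed, $T=P^{1/2}T_0P^{1/2}$ with $\|T_0\|\le1$, and $P^{1/2}Q^{-1}P^{1/2}\le1/c$.

Let $u$ be an $\varepsilon$-tuple on $H$. A *coupling* of $u$ consists of a tuple $v$ on a space $H'$, with all $\|[v_i,v_j]\|<\varepsilon$, together with operators $b_i:H\to H'$. Put $c_i=-u_ib_i^*v_i$. For a pair $i\ne j$ define
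$$X=b_iu_j+v_ib_j-b_ju_i-v_jb_i,\qquad Y=u_ic_j+c_iv_j-u_jc_i-c_jv_i,$$
$$G=c_ib_j-c_jb_i-\tfrac12[u_ib_i^*b_i,u_j]-\tfrac12[u_i,u_jb_j^*b_j],$$
$$Z=\begin{pmatrix}0&X\\Y^*&0\end{pmatrix},\qquad Q=\varepsilon-[v_i,v_j]^\wedge,\qquad W_{ij}=\hat G+Z^*Q^{-1}Z.$$
The operators $W_{ij}$ add under direct sums of couplings.

**5.1 Lemma.** *Let $t_i\in B(H)$ with $u_i^*t_i$ skew-adjoint. Suppose that, for some real $\Lambda$ and all $i<j$,*
$$W_{ij}+\big([t_i,u_j]+[u_i,t_j]\big)^\wedge\le\Lambda\big(\varepsilon-[u_i,u_j]^\wedge\big)-\tfrac32\varepsilon.$$
*Then, for small $s$, the unitaries*
$$U_i(s)=(u_i\oplus v_i)\exp\begin{pmatrix}s^2u_i^*t_i&-sb_i^*v_i\\sv_i^*b_i&0\end{pmatrix}$$
*form a $(1-s^2)\varepsilon$-tuple.*

**Proof.** Up to $O(s^3)$,
$$U_i(s)=\begin{pmatrix}u_i+s^2(t_i-\frac12u_ib_i^*b_i)&sc_i\\sb_i&v_i+O(s^2)\end{pmatrix},\tag{5b}$$
and hence
$$[U_i(s),U_j(s)]=\begin{pmatrix}[u_i,u_j]+s^2(G+[t_i,u_j]+[u_i,t_j])&sY\\sX&[v_i,v_j]+O(s^2)\end{pmatrix}.$$
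Regard $(1-s^2)\varepsilon-[U_i(s),U_j(s)]^\wedge$ as an operator on $H^2\oplus H'^2$. Its second diagonal block is $Q+O(s^2)$, which is positive and invertible. By hypothesis, its Schur complement is at least
$$(1-\Lambda s^2)\big(\varepsilon-[u_i,u_j]^\wedge\big)+\tfrac12\varepsilon s^2+O(s^3).$$
This is positive for small $s$. ∎

We now fix parameters. Let $1/\lambda\ge3$ be an integer, to be chosen later, and let $0<\varepsilon\le\lambda^4$. Put
$$K=\lfloor\lambda/\sqrt\varepsilon\rfloor,\qquad\rho=K\varepsilon,\qquad\Gamma=26\lambda\rho^2.$$
Then $1/K\le\lambda$, $\rho^2\le\lambda^2\varepsilon$ and $\Gamma<\varepsilon$. Until $\lambda$ is chosen, all constants, including those in $O(\cdot)$, depend only on $d$.

Suppose that $w$ is an $(\varepsilon-\Gamma)$-tuple on $H$ with
$$\|u-w\|\le9\sqrt{d\Gamma}=O(\sqrt\lambda\,\rho).$$
Put
$$D_{ij}=\varepsilon-[w_i,w_j]^\wedge,\qquad\alpha_l=\operatorname{Ad}w_l,\qquad M_l=\frac1{2K+1}\sum_{|k|\le K}\alpha_l^k.$$
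These maps act entrywise on matrices. Note that $\Gamma\le D_{ij}\le2\varepsilon$ and $\|\alpha_l^k(w)-w\|\le|k|\varepsilon$.

**5.2 Lemma.** *For each $l$ there is a coupling of $u$ with $\|b_i\|=O(1/K+\rho)$ such that, for all $i\ne j$,*
$$W_{ij}\le C\lambda^{-1}M_l^2(D_{ij})+C\lambda\varepsilon-\begin{cases}\varepsilon&\text{if }l\in\{i,j\},\\0&\text{otherwise.}\end{cases}$$

**Proof.** Write $\alpha=\alpha_l$ and $M=M_l$, and write $D=D_{ij}$ for the pair under consideration.

*The tuple $v$.* Let $\Phi=(1-\lambda)\mathrm{id}+\lambda M$. For $x,y\in\{w_i,w_i^*:1\le i\le d\}$, we have
$$\Phi(xy)-\Phi(x)\Phi(y)=\frac\lambda{2K+1}\sum_{|k|\le K}(\alpha^kx-x)(\alpha^ky-y)-(\Phi x-x)(\Phi y-y).$$
This has norm at most $2\lambda\rho^2$. So $\Phi(w_j)$ is invertible and lies within $2\lambda\rho^2$ of its unitary part $w_j'$. Hence $w_j'=w_j+O(\lambda\rho)$, and $[w_i',w_j']$ is within $12\lambda\rho^2$ of $\Phi([w_i,w_j])$. Since $D\ge\Gamma$,
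$$\varepsilon-[w_i',w_j']^\wedge\ge\Phi(D)-12\lambda\rho^2\ge\lambda M(D)+\lambda\rho^2.\tag{5c}$$

On $H'=\ell^2(\mathbb Z)\otimes H$, with $S$ the shift $e_n\mapsto e_{n+1}$, put
$$v_l=S\otimes w_l,\qquad v_j=\bigoplus_n\alpha^n(w_j')\quad(j\ne l).$$
This is the shift dilation of [9, Section 3]. The unitary $v_l$ commutes with every $v_j$. By (5c), the other commutators have norm less than $\varepsilon$.

*The operators $b_i$.* Define $g>0$ by $2g^2\sum_{|k|\le K}k^2=1$, so that $g^2K^3=O(1)$. Let $g_n=g$ for $|n|\le K$, and $g_n=0$ otherwise. Put
$$\beta_n=\alpha^n\sum_{m\le n}g_m(\alpha^{-m}-M).$$
Then
$$\beta_n-\alpha\beta_{n-1}=g_n(1-\alpha^nM).\tag{5d}$$
Moreover $\beta_n=0$ unless $-K\le n<K$. In that range,
$$\beta_n=\alpha^n\sum_{|k|\le K}\sigma_{nk}\alpha^k,\qquad\sigma_{nk}=g\Big(1_{k\ge-n}-\frac{n+K+1}{2K+1}\Big).$$
Thus $|\sigma_{nk}|\le g$ and $\sum_k\sigma_{nk}=0$. Define the columns
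$$b_l=(g_nw_l)_n,\qquad b_j=(\beta_n(w_j))_n\quad(j\ne l).$$
Then $\|b_l\|=O(1/K)$ and $\|b_j\|=O(gK^{3/2}\rho)=O(\rho)$.

The corresponding rows are
$$c_l=(-g_{n+1}u_l)_n,\qquad c_j=(\beta_n(w_j))_n+O(\rho^2).$$
To see the second formula, write $\beta_n(w_j)=\sum_k\sigma_{nk}(y_k-w_j)$ with $y_k=\alpha^{n+k}(w_j)$, and use
$$-w_j(y_k-w_j)^*y_k=y_k-w_j.$$
Replacing the outer factors by $u_j$ and $\alpha^n(w_j')$ changes each entry by $O(gK\rho^2)$. It therefore changes the row by $O(\rho^2)$.

*The case $i,j\ne l$.* For any tuple $y$ with $\|y-w\|=O(\rho)$,
$$[y_i-w_i,w_j]+[w_i,y_j-w_j]=[y_i,y_j]-[w_i,w_j]+O(\rho^2).$$
The same count of errors now shows that the column $X$ and the row $Y$ both equal $(\beta_n([w_i,w_j]))_n+O(\rho^2)$. As $\beta_n$ kills scalars,
$$Z=(-\beta_n(D))_n+O(\rho^2).$$

We have $\pm\beta_n(D)\le g(2K+1)\alpha^nM(D)$. By (5c), $Q$ is diagonal, and its $n$-th entry is at least $\lambda\alpha^nM(D)+\lambda\rho^2$. Thus (5a) gives
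$$Z^*Q^{-1}Z\le2\lambda^{-1}g^2(2K+1)^2\sum_{|n|\le K}\alpha^nM(D)+O\Big(\frac{\rho^4}{\lambda\rho^2}\Big)\le C\lambda^{-1}M^2(D)+C\lambda\varepsilon.$$
Since $G=O(\rho^2)$, this case is proved.

*The case $i=l$.* This also covers $j=l$, because interchanging $i$ and $j$ conjugates $W_{ij}$ and $D_{ij}$ by $\operatorname{diag}(1,-1)$.

Put $x=w_jw_l$, so that $(\alpha-1)x=[w_l,w_j]$. Let $\sigma_k$, $|k|\le K$, be real numbers with sum zero. Summation by parts gives
$$\Big(\sum_k\sigma_k\alpha^kx\Big)^\wedge=\varepsilon\sum_kk\sigma_k-\sum_{-K\le m<K}r_m\alpha^m(D),\qquad r_m=\sum_{k>m}\sigma_k.\tag{5e}$$
In particular, $R=(M-1)x$ satisfies $\pm\hat R\le(2K+1)M(D)$. Since $M(D)\le2\varepsilon$, (5a) gives
$$\varepsilon^{-1}\hat R^2\le2(2K+1)^2M(D).$$

In $X$ and $Y$, replace $u$ and $w'$ by $w$, replace $w_lw_j$ by $x$ in the term $b_lu_j$, and use the formulas for $c_l$ and $c_j$. The total error is
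$$O\big((\sqrt\lambda\rho+\varepsilon)/K+\rho^2\big)=O(\sqrt\lambda\,\varepsilon).$$
By (5d), the entries become
$$X_n=(g_n+\alpha\beta_{n-1}-\beta_n-g_n\alpha^n)x=g_n\alpha^n(R),$$
$$Y_n=(\alpha\beta_n-g_{n+1}\alpha^{n+1}+g_{n+1}-\beta_{n+1})x=g_{n+1}\alpha^{n+1}(R).$$
Here $Q=\varepsilon$ and $Z^*Z=\operatorname{diag}(YY^*,X^*X)$. Therefore
$$Z^*Q^{-1}Z\le2\varepsilon^{-1}\sum_ng_n^2\alpha^n(\hat R^2)+O(\lambda\varepsilon)\le CM^2(D)+C\lambda\varepsilon.$$

It remains to compute $G$. As $b_l^*b_l$ is a scalar, the last two terms of $G$ are $O(\varepsilon/K^2+\rho^2)$. The first two give
$$G=-g(\alpha+1)\sum_n\beta_n(x)+O(\lambda\varepsilon).$$
Apply (5e) to each $\beta_n$. In each case $|r_m|\le(2K+1)g$, and
$$\sum_n\sum_kk\sigma_{nk}=g\sum_{|k|\le K}k(K+k+1)=\frac1{2g}.$$
Hence
$$\hat G\le-\varepsilon+2g^2(2K+1)^3M^2(D)+C\lambda\varepsilon.$$
Adding the two estimates completes the proof. ∎

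**Proof of (1.3).** Put $p=a^*a$. Choose an $\varepsilon$-tuple $u$ on $H$ and a unit vector $\xi$ with $\langle p(u)\xi,\xi\rangle=N(\varepsilon)$. By (3.2), after adding a direct summand to $u$, a tuple $w$ as above exists.

Take the direct sum of the $d$ couplings of (5.2). Let $\mathbb E$ denote the uniform average over the tuples
$$y=\alpha_l^{m+n}(w),\qquad1\le l\le d,\quad|m|,|n|\le K.$$
Each is an $\varepsilon$-tuple within $O(\rho)$ of $u$. Summing (5.2) over $l$, we obtain a constant $\Lambda>0$, with $\Lambda=O(1/\lambda)$, such that
$$W_{ij}\le\Lambda\big(\varepsilon-\mathbb E[y_i,y_j]^\wedge\big)-2\varepsilon+C\lambda\varepsilon.$$

Define
$$t_i=\tfrac12\Lambda\,\mathbb E(y_i-u_iy_i^*u_i).$$
Then $u_i^*t_i$ is skew-adjoint, and $t_i=\Lambda\,\mathbb E(y_i-u_i)+O(\Lambda\rho^2)$. Since $\Lambda\rho^2=O(\lambda\varepsilon)$,
$$[t_i,u_j]+[u_i,t_j]=\Lambda\big(\mathbb E[y_i,y_j]-[u_i,u_j]\big)+O(\lambda\varepsilon).$$
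So the hypothesis of (5.1) holds once $\lambda$ is small enough, depending only on $d$. Fix such a $\lambda$ and put $\varepsilon_0=\lambda^4$. From now on, constants may also depend on $p$.

We have $\|b_i\|^2=O(\varepsilon)$ and $\rho^2=O(\varepsilon)$. Expand each word of $p$ by (5b). The compression of $p(U(s))$ to $H$ is $p(u)+s^2p_2+o(s^2)$, where $p_2$ is, up to $O(\varepsilon)$, the derivative of $p$ at $u$ in the direction $t$. Therefore
$$p_2=\Lambda\big(\mathbb E\,p(y)-p(u)\big)+O(\varepsilon).$$

The polynomial $h=N(0)-p$ is nonnegative on $\mathbb T^d$, and $\langle h(u)\xi,\xi\rangle=N(0)-N(\varepsilon)\le0$. By (4.3), for each $y$,
$$\langle(p(y)-p(u))\xi,\xi\rangle=\langle(h(u)-h(y))\xi,\xi\rangle\ge-2\langle h(u)\xi,\xi\rangle-C\varepsilon\ge-C\varepsilon.$$
Since $U(s)$ is a $(1-s^2)\varepsilon$-tuple,
$$N((1-s^2)\varepsilon)\ge\langle p(U(s))\xi,\xi\rangle\ge N(\varepsilon)-C\varepsilon s^2+o(s^2).$$
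Increasing $C$ absorbs the last term for small $s$. ∎

## 6. Local Minima in Finite Dimensions.

For $u,v\in U(n)$ put $\gamma(u,v)=uvu^{-1}v^{-1}$. We use the following facts from [6].

(a) A pair with $\|[u,v]\|=2$ is not a local minimum of the commutator norm (Proposition 3.2).

(b) If $\gamma(u,v)$ is a scalar other than $-1$, the pair is a local minimum (Theorem 5.1 and the remark after it).

(c) At an irreducible pair, $\gamma$ is a submersion into $SU(n)$. If such a pair is a local minimum, then $\gamma(u,v)$ is scalar (Lemma 5.2 and Theorem 5.3).

Conjecture 5.5 of [6] predicts that a pair is a local minimum whenever some irreducible summand of maximal commutator norm has scalar $\gamma$. Its test case is the direct sum of Voiculescu's unitaries with identity matrices. The next theorem shows that this pair is never a local minimum. The statement is suggested by the convexity theory of group valued moment maps [2], but the proof is direct.

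**6.1 Theorem.** *A pair $(u,v)\in U(n)\times U(n)$ is a local minimum of $\|uv-vu\|$ if and only if $\gamma(u,v)$ is a scalar other than $-1$.*

**Proof.** By (a) and (b), we may suppose that $\gamma(u,v)$ is not scalar and that $\|[u,v]\|=|e^{i\theta}-1|$ with $0<\theta<\pi$. Call a pair of unitary matrices *good* if it is a limit of pairs with commutator norm less than $|e^{i\theta}-1|$. We must show that $(u,v)$ is good.

Limits and direct sums of good pairs are good. By (c), an irreducible summand of $(u,v)$ is good unless its $\gamma$ equals $e^{\pm i\theta}$. As $\gamma(u,v)$ is not scalar, either some irreducible summand is good or both signs occur. By absorbing summands one at a time, we are reduced to the following claim.

*Let $(u_1,v_1)$ be irreducible with $\gamma=q=e^{\pm i\theta}$. Let $(u_2,v_2)$ be either good, or irreducible with $\gamma=\bar q$. Then their direct sum is good.*

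Interchanging $u$ and $v$ if necessary, take $q=e^{i\theta}$. In the first case we may assume, by approximation, that the second pair has strictly smaller commutator norm. In both cases $q$ is then not an eigenvalue of $w_2=\gamma(u_2,v_2)$. After multiplying $u_2$ by a scalar near $1$, we may also assume that $u_1$ and $u_2$ have disjoint spectra.

Put $y_k=v_ku_k^{-1}v_k^{-1}$, so that $u_1y_1=q$ and $u_2y_2=w_2$. For a rectangular matrix $x$ let $\Xi=\begin{pmatrix}0&-x^*\\x&0\end{pmatrix}$. Replace $v_1\oplus v_2$ by $e^{s\Xi}(v_1\oplus v_2)$. Then $\gamma$ becomes $(q\oplus w_2)+sw'+s^2w''+O(s^3)$, where $w'$ is off-diagonal, $w''$ is block diagonal, and
$$w_{21}'=u_2(xy_1-y_2x),\qquad w_{12}'=u_1(y_1x^*-x^*y_2),$$
$$w_{11}''=u_1\big(x^*y_2x-\tfrac12x^*xy_1-\tfrac12y_1x^*x\big).$$
By second order perturbation theory, this unitary is conjugate to
$$qe^{is^2Z_1}\oplus w_2e^{is^2Z_2}+O(s^3),$$
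where the $Z_k$ are self-adjoint and
$$iqZ_1=w_{11}''+w_{12}'(q-w_2)^{-1}w_{21}'.$$
Since $\det\gamma=1$, we have $\operatorname{Tr}Z_2=-\operatorname{Tr}Z_1$.

On the Hilbert–Schmidt space of the matrices $x$, define unitaries $Ax=u_2^{-1}xu_1$ and $Bx=y_2xy_1^{-1}$. They are unitarily equivalent, and $1$ is not an eigenvalue of either. The difference $A-B$ is invertible, because $(A-B)x=u_2^{-1}(q-w_2)xy_1^{-1}$. It follows that
$$(q-w_2)^{-1}w_{21}'=(A-B)^{-1}(1-B)x.$$
Taking traces,
$$i\operatorname{Tr}Z_1=\big\langle\big(B-1+(1-B)(A-B)^{-1}(1-B)\big)x,x\big\rangle=\langle T^{-1}x,x\rangle,$$
where $T=(1-A)^{-1}-(1-B)^{-1}$.

The operator $T$ is skew-adjoint, invertible and of trace zero. So $iT$ has eigenvalues of both signs, and we can choose $x$ with $\operatorname{Tr}Z_1<0$.

By (c), a further $O(s^2)$ perturbation of an irreducible summand can add any traceless self-adjoint matrix to the corresponding $Z_k$. We may thus make $Z_1$ a negative scalar and, in the second case, $Z_2$ a positive scalar. For small $s\ne0$, all eigenvalues of $\gamma$ then have argument in $(-\theta,\theta)$. This proves the claim. ∎
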